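\documentclass[preprint,aps,prd]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bb}{{\bm b}}
\newcommand{\br}{{\bm r}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bK}{{\bm K}}
\newcommand{\bJ}{{\bm J}}
\newcommand{\bkappa}{{\bm\kappa}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Nonlinear $k_\perp$-factorization for Jet Production off Nuclei\\
to All Orders in $\alpha_S$ and $1/N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Single-jet spectra off a heavy nucleus are nonlinear functionals of the
collective nuclear gluon density. Nikolaev and Sch\"afer derived these
functionals for one splitting $a\to bc$ outside the nucleus. We extend
their factorization to every order in $\alpha_S$, every order in $1/N_c$
and any number $m$ of observed partons. Its color dipole form holds for any
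ratio of the formation lengths to the size of the nucleus. The extension
rests on a counting rule which does not involve the order in $\alpha_S$: at
relative order $N_c^{-2G}$ the pairing of partons into dipoles is changed
by at most $m-1+2G$ collisions in the nucleus. For a thin target with
arbitrary statistics, the traces of $2k_1,2k_2,\dots$ Wilson lines in any
term obey $\sum(k_i-1)\le m-1+2G$, and this bound is attained for every $m$
and $G$. In particular, to all orders in $\alpha_S$, the $1/N_c^2$
correction to a single-jet spectrum needs at most two color-changing
collisions, and a planar dijet spectrum is at most linear in the quadrupole.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:1}

High energy hard processes off a free nucleon are linear in the
unintegrated gluon density of the target. Multiple scattering destroys this
property in a heavy nucleus. The nonlinear $k_\perp$-factorization which
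replaces it was found first for dijets in deep inelastic scattering (DIS)
\cite{NSZZ}, and then by Nikolaev and Sch\"afer for single jets \cite{NS}.
Their spectra are quadratic in the collective nuclear glue for
$g\to Q\bar Q$ and $q\to qg$ at large $N_c$, and cubic for $g\to gg$. The
derivation treats one splitting, which takes place outside the nucleus.
Unitarity then leaves systems of two and three partons, each of which
propagates in a single color channel. Higher orders were left open.

At the next order the systems of four partons no longer cancel, and the
number of coupled color channels grows factorially from there on. Much is
now known about the planar limit. The next-to-leading order single-hadron
spectra contain only color dipoles \cite{CXY,BJ}. Dominguez, Marquet,
Stasto and Xiao \cite{DMSX} showed that dipoles and quadrupoles suffice for
all multiparticle spectra off a thin target. They also stated, with a short
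inductive argument, that dipoles suffice for single-particle spectra at all
orders. The results known to us beyond the planar limit, or for splittings
inside the target, concern a fixed small number of splittings or a given
Wilson line operator
\cite{Zakharov,BDIM,ArnoldIqbal,ArnoldElgedawy,Recent,Shi,FH,IT}.

Here we show that the color complexity of a spectrum is set by what is
observed and by the desired accuracy in $1/N_c$, and does not grow with the
order in $\alpha_S$. Consider the inclusive spectrum of $m\ge1$ partons at
order $\alpha_S^\ell$. Let $N_c^{-2G}$ be the suppression of a term relative
to planar graphs with the same number of quark loops. We derive three
statements.
\begin{enumerate}
\item[(i)] At any $N_c$, at most $\ell+m+1$ partons of the amplitude and its
conjugate together interact with the target at any one time.
\item[(ii)] For any thin target, each term is a product of traces of
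$2k_1,2k_2,\dots$ Wilson lines with $\sum_i(k_i-1)\le m-1+2G$. The bound is
attained for every $m$ and $G$.
\item[(iii)] In a Glauber--Gribov nucleus of any length, at most $m-1+2G$
collisions change the pairing of the partons into dipoles. For a thin
nucleus this gives the nonlinear $k_\perp$-factorization (\ref{eq:main}).
\end{enumerate}
The large-$N_c$ formulas of Ref.~\cite{NS} are the case $\ell=m=1$, $G=0$.
As in that work, a jet means an identified parton, and the coupling to the
target is eikonal. Our statements hold graph by graph in regulated
perturbation theory.

In section \ref{Sec:2} we arrange the perturbation series so that the
unitarity cancellations are made from the start. Section \ref{Sec:3}
contains the counting rule for an arbitrary target. The color dipole master
formula for nuclei follows in section \ref{Sec:4} and its momentum space
form in section \ref{Sec:5}. Section \ref{Sec:6} applies them to single jets
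and dijets, and section \ref{Sec:7} shows that the counting rule cannot be
improved. We compare with earlier work in section \ref{Sec:8}. The color
algebra is collected in two Appendices.

\section{Inclusive production as evolution of the observable}
\label{Sec:2}

We write $N=N_c$ and $\lambda=g^2N$, and use lightcone Hamiltonian theory in
the gauge $A^+=0$, with time $t=x^+$ \cite{LF}. The target is a field
${\cal A}^a(t,\bx)$ which couples to the color charge density and transfers
no $k^+$. Its extent in $t$ is arbitrary. We include this coupling in the
one-body Hamiltonian $H_0(t)$. The perturbation $V$ consists of the normal
ordered cubic, quartic and instantaneous vertices of QCD.

We impose color-blind cutoffs, among them $k^+>k^+_{\min}>0$, and switch $V$
off outside a long interval $t_i<t<t_f$. Since $k^+$ is positive and
conserved, every monomial of $V$ contains at least one creation operator and
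at least one annihilation operator.

Let $\hat n_i=\sum a^\dagger a$ count the partons of a given species and
momentum, summed over color. The $m$-parton spectrum is the expectation
value of ${\cal O}=\,:\!\hat n_1\cdots\hat n_m\!:$ at time $t_f$, averaged
over the target field and over the color of the beam parton $a$. In the
interaction picture of $H_0(t)$ it is given by the nested commutator series
\cite{Weinberg}
\begin{equation}
\sum_{s\ge0} i^s\!\!\int\limits_{t_i<t_1<\dots<t_s<t_f}\!\! dt_1\cdots dt_s\,
\langle a|[V(t_1),[V(t_2),\dots[V(t_s),{\cal O}(t_f)]\dots]]|a\rangle .
\label{eq:nested}
\end{equation}
We expand it by Wick's theorem. A contraction between the times $t<t'$ is
the one-parton propagator
\begin{equation}
\int{\cal D}\br\,\exp\Big[i\int_t^{t'}\!d\tau
\Big(\frac{k^+\dot\br^2}{2}-\frac{M^2}{2k^+}\Big)\Big]U[\br],\qquad
U[\br]={\rm P}\exp\Big[i\int_t^{t'}\!d\tau\,{\cal A}^a(\tau,\br(\tau))T^a\Big],
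\label{eq:prop}
\end{equation}
or its hermitian conjugate. It depends on the field between $t$ and $t'$
only, even if it joins the amplitude to the conjugate amplitude. This is the
cancellation of spectator interactions used in Ref.~\cite{NS}.

We draw each term as a closed graph. The initial partons of the ket and the
bra, joined by the color average, form a two-valent {\it beam vertex} at
$t_i$. Each $\hat n_i$ is a two-valent {\it detector vertex} at $t_f$. The
graphs have two properties.

{\it (A) Every interaction vertex has a line to the future and a line to the
past.} Consider $[V(t),X]$, where $X$ is a normal ordered monomial built
from the later vertices and the detectors. The terms without a contraction
cancel in the commutator, so there is a line to the future. In $VX$ the
creation operators of $V$ cannot be contracted with $X$. In $XV$ its
annihilation operators cannot. At least one operator is therefore left, and
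it must be contracted with an earlier vertex or with the beam.

The color tensor of a quartic or instantaneous vertex is a sum of products
of two cubic tensors, joined by an auxiliary line with no Wilson line. We
regard the two halves as cubic vertices at infinitesimally different times.
If both legs of one half go to the future, we make that half the later one.
If both go to the past, we make it the earlier one. Otherwise the order is
arbitrary. By (A) these prescriptions never conflict, and both halves obey
(A). From now on all interaction vertices are cubic.

{\it (B) The graph is connected, and stays connected when any one line is
removed.} Orient each propagator from its creation operator to its
annihilation operator, which stands to the left of it. Every monomial of $V$
and every detector has an incoming and an outgoing line. Hence every
propagator lies on a directed path from the ket to the bra which passes each
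monomial at most once. The beam vertex closes this path into a cycle. A
cycle with one line removed is still connected. So after any one line,
propagating or auxiliary, is removed, every vertex is still connected to the
beam vertex.

A graph of order $\alpha_S^\ell$ has $2\ell$ cubic vertices, $m+1$ two-valent
vertices and $3\ell+m+1$ lines. By (A), each cubic vertex changes the number
of lines present by $\pm1$. This number runs from $2$ at $t_i$ to $2m$ at
$t_f$, so exactly $\ell+m-1$ vertices increase it. Therefore
\begin{equation}
\text{number of partons at any time}\ \le\ \ell+m+1 ,
\label{eq:partons}
\end{equation}
which is statement (i). For $\ell=m=1$ it is the reduction of the
four-parton $S$-matrix found in Ref.~\cite{NS}.

The spectrum now has the form
\begin{equation}
d\sigma=\sum_{\rm graphs}\int\prod dt\,\prod{\cal D}\br\;
{\cal K}[\br]\,\langle{\cal C}[\br]\rangle .
\label{eq:graphs}
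\end{equation}
The color factor ${\cal C}$ contains $g^{2\ell}$, the color tensors and the
Wilson lines. All other factors, together with the $k^+$ integrals, are
collected in ${\cal K}$ and are the same as in the vacuum. Transverse
derivatives at the vertices act on the end points of the trajectories and do
not affect the color flow.

\section{Color loops and the counting rule for an arbitrary target}
\label{Sec:3}

We pass to the double line notation \cite{tHooft} without approximation. At
the vertices we use $f^{abc}=-2i\,\Tr([t^a,t^b]t^c)$ and
$\delta^{ab}=2\,\Tr(t^at^b)$. On each gluon line we use
\begin{equation}
t^a_{ij}\,U_{\rm adj}^{ab}\,t^b_{kl}
=\frac12\Big(U_{il}U^\dagger_{kj}-\frac1N\,\delta_{ij}\delta_{kl}\Big).
\label{eq:fierz}
\end{equation}
A gluon line thus either becomes two opposite color strands, or is deleted
at the price of a factor $-1/N$. A quark line has one color strand and one
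flavor strand. Numerical factors are moved into ${\cal K}$.

Take a term with $u$ deleted lines. Its strands close into $L_0$ color loops
and $h$ flavor loops. The latter are the quark loops of the closed graph,
including those through the beam and the detectors. Each color loop gives
$N$ times a normalized trace of modulus at most one. The weight of the term
is
\begin{equation}
g^{2\ell}N^{L_0-u}=\lambda^\ell N^{2-h-2G_0},\qquad
L_0=\ell+u+2-h-2G_0 ,
\label{eq:G0}
\end{equation}
which defines $G_0$. Suppose the deletions leave $C$ components of total
genus $\gamma$. Euler's formula reads $L_0+h=\ell-u+2C-2\gamma$, so that
\begin{equation}
G_0=\gamma+(u-C+1).
\end{equation}
Each deletion adds at most one component, and by (B) the first adds none.
Hence $G_0$ is a non-negative integer, and $G_0=0$ only for planar graphs
with $u=0$.

We now use the time ordering. Call a local maximum of $t$ along a loop a
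{\it cap} and a local minimum a {\it cup}. Each loop has equally many caps
and cups, and at least one of each. A strand turns in time exactly when it
passes between two lines which leave a vertex on the same side, both to the
past or both to the future.

By (A), a cubic vertex has two lines on one side and one on the other.
Exactly one of its three corners is therefore a turning point, whatever the
cyclic order of the lines. The beam vertex and each detector have two
turning points. For $u=0$ the total is $2\ell+2(m+1)$, and half of these are
caps.

When lines are deleted, a vertex with two remaining lines has zero or two
turning points, and a vertex with one remaining line has one. A vertex with
none gives $\Tr 1=N$, and we count it as a small loop with two turning
points. A deletion thus adds at most one turning point at each end of the
deleted line. The flavor loops take at least $h$ caps. The number $B$ of
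caps on color loops consequently obeys
\begin{equation}
B\le \ell+m+1+u-h .
\label{eq:caps}
\end{equation}
Let $B_\mu\ge1$ be the number of caps on the color loop $\mu$. Subtracting
$L_0$ of Eq.~(\ref{eq:G0}) from (\ref{eq:caps}), we find that $\ell$, $u$ and
$h$ all cancel:
\begin{equation}
\sum_{\mu}(B_\mu-1)\le m-1+2G_0 .
\label{eq:rule}
\end{equation}
This holds for each configuration of the target field.

A thin target is confined to $t=0$. A loop with $B_\mu$ caps crosses it
$2k_\mu\le2B_\mu$ times, in alternating directions, and gives
$N^{-1}\Tr(U_1U_2^\dagger\cdots U_{2k_\mu-1}U^\dagger_{2k_\mu})$. Here
$k_\mu=1,2,3$ are the dipole, the quadrupole and the sextupole. Loops which
do not cross the target give $1$. For the others
\begin{equation}
\sum_{\mu}(k_\mu-1)\le m-1+2G_0 ,
\label{eq:thinrule}
\end{equation}
which is the bound in statement (ii).

We shall also need the number of color strands which run forward in time at
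a given moment. Each of them ends in a different cap, and deleting lines
cannot increase their number. By Eq.~(\ref{eq:caps}) with $u=0$ it is at
most
\begin{equation}
d=\ell+m+1-h .
\label{eq:d}
\end{equation}

Mass and coupling counterterms have the color structure of tree vertices.
They multiply a graph by a polynomial in $\lambda$, $\lambda N_f/N$ and
$N^{-2}$. This cannot lower $\ell$, $\ell-h$ or $G_0$, so the bounds are
preserved.

A photon beam is included, at lowest order in $e^2$, by drawing the photon
as two flavor strands and counting its two vertices among the cubic ones.
The order is then $e^2\alpha_S^{\ell-1}$, and the weight (\ref{eq:G0}) is
multiplied by $e^2N/\lambda$. The leading graphs have $h=2$, since the photon
divides the flavor loop in two. Nothing else changes.

\section{Color dipole master formula for nuclei}
\label{Sec:4}

We use the nucleus of Ref.~\cite{NS}, a dilute gas of color singlet nucleons
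each of which exchanges two gluons. The dipole cross section on a nucleon is
\begin{equation}
\sigma(\br)=\int d^2\bq\,f(\bq)\,(1-e^{i\bq\br}),\qquad
\sigma_0=\int d^2\bq\,f(\bq),
\end{equation}
with $f(\bq)=f(-\bq)\ge0$. Equivalently, the field is Gaussian, with
\begin{equation}
\langle{\cal A}^a(t,\bx){\cal A}^b(t',\by)\rangle=
\delta^{ab}\,\delta(t-t')\,n(t)\,\frac{\sigma_0-\sigma(\bx-\by)}{2C_F}.
\label{eq:gauss}
\end{equation}
Here $n(t)$ is the density along the beam at the impact parameter $\bb$, and
$T=\int n\,dt$ is the optical thickness. The function $\sigma$ is held fixed
in the $1/N$ expansion.

Fix the trajectories and follow the strands forward in time. A strand
running forward is a quark and a strand running backward is an antiquark. A
{\it pairing} $|\pi\rangle$ couples each quark $\bx_\mu$ to an antiquark
$\by_\mu$ by a Kronecker delta in color. Between vertices the averaged color
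state evolves with the generator ${\cal M}$, where
\begin{align}
{\cal M}|\pi\rangle&=-\frac n2\,\Sigma_\pi|\pi\rangle+
\frac{\xi n}{2}\sum_{\mu<\nu}v_{\mu\nu}
\Big(\frac1N|\pi_{\mu\nu}\rangle-\frac1{N^2}|\pi\rangle\Big),
\label{eq:M}\\
\Sigma_\pi&=\sum_\mu\sigma(\bx_\mu-\by_\mu),\qquad \xi=\frac{N^2}{N^2-1},
\nonumber\\
v_{\mu\nu}&=\sigma(\bx_\mu-\bx_\nu)+\sigma(\by_\mu-\by_\nu)
-\sigma(\bx_\mu-\by_\nu)-\sigma(\by_\mu-\bx_\nu).\nonumber
\end{align}
In $\pi_{\mu\nu}$ the pairs $\mu$ and $\nu$ have exchanged partners. This
operator is known \cite{KW,NSZZ,FH,IT}, and Appendix A derives it in our
normalization.

We exponentiate the first term of (\ref{eq:M}) and expand in the other two.
We call the term with $|\pi_{\mu\nu}\rangle$ a {\it color-changing
collision}, and the last term a {\it diagonal insertion}. The vertices also
map pairings to pairings. A cup creates a new pair. A cap which joins the two
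members of one pair removes it and gives a factor $N$. A cap which joins
members of different pairs merges these pairs, with a factor $1$.

The average $\langle{\cal C}\rangle$ is thus a sum over histories of
pairings. Take a history with $j$ color-changing collisions, $j'$ diagonal
insertions and $L$ caps which give a factor $N$. Its weight is
\begin{equation}
g^{2\ell}N^{L-u-j-2j'}=\lambda^\ell N^{2-h-2G},
\label{eq:G}
\end{equation}
which defines $G$. Here $L$ is the number of color loops after the $j$
reconnections. Performed one at a time, each reconnection either splits a
loop or joins two loops. If $j_-$ of them join loops, then $L=L_0+j-2j_-$ and
\begin{equation}
G=G_0+j'+j_- .
\end{equation}
So $G$ is an integer and $G\ge G_0$. On the other hand $L\le B$. Inserting
(\ref{eq:caps}) into (\ref{eq:G}) gives
\begin{equation}
j+2j'=L-u-\ell+h-2+2G\ \le\ m-1+2G .
\label{eq:jrule}
\end{equation}
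This is statement (iii). The part of order $G$ of each double line term is
therefore the finite sum
\begin{align}
\langle{\cal C}\rangle_G={}&\lambda^\ell N^{2-h-2G}
\sum_{\substack{\text{histories of order }G\\ j+2j'\le m-1+2G}}
(-1)^{u+j'}\int\prod_{s=1}^{j+j'}
\Big[\frac{\xi}{2}\,n(\tau_s)\,v_s(\tau_s)\,d\tau_s\Big]\nonumber\\
&\times\exp\Big[-\frac12\int dt\,n(t)\,\Sigma_{\pi(t)}(t)\Big].
\label{eq:master}
\end{align}
The times $\tau_s$ are ordered, and $v_s$ is the $v_{\mu\nu}$ of the two pairs
involved at $\tau_s$. Equations (\ref{eq:graphs}) and (\ref{eq:master}) are
the master formula. The vertices may lie anywhere inside or outside the
nucleus.

The sum over $G$ converges absolutely for every set of trajectories. Indeed,
$0\le\sigma\le2\sigma_0$, so the exponential is at most one and
$|v_{\mu\nu}|\le4\sigma_0$. There are at most $d(d-1)/2$ choices of
$\mu<\nu$. The integrals with given $j,j'$ then add up to at most
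$w^{j+j'}/(j!\,j'!)$ in modulus, where $w=\xi\,d(d-1)\,\sigma_0T$. All orders
beyond $G$ together are bounded by $e^{2w}\lambda^\ell N^{2-h-2(G+1)}$,
uniformly in the trajectories.

\section{Nonlinear $k_\perp$-factorization to all orders}
\label{Sec:5}

Now let the nucleus be thin compared with all formation lengths, as in
Ref.~\cite{NS}. No vertex lies inside it, and the transverse positions are
frozen while the partons cross it. For a slice which contains a fraction
$\beta$ of the optical thickness, define
\begin{equation}
e^{-\frac12\beta T\sigma(\br)}=\int d^2\bkappa\,\Phi(\beta,\bkappa)\,
e^{i\bkappa\br},\qquad
\Phi(\beta,\bkappa)=e^{-\frac12\beta T\sigma_0}\,\delta^{(2)}(\bkappa)
+\phi(\beta,\bkappa).
\label{eq:Phi}
\end{equation}
Then $\phi(1,\bkappa)$ is the collective nuclear glue of
Refs.~\cite{NSZZ,NS}, and $\int d^2\bkappa\,\Phi=1$. We also have
\begin{equation}
v_{\mu\nu}=-\int d^2\bq\,f(\bq)\,
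\big(e^{i\bq\bx_\mu}-e^{i\bq\by_\mu}\big)
\big(e^{-i\bq\bx_\nu}-e^{-i\bq\by_\nu}\big).
\label{eq:vq}
\end{equation}

The $j$ color-changing collisions cut the nucleus into $j+1$ slices, with
boundaries $0=\beta_0<\beta_1<\dots<\beta_{j+1}=1$. In each slice the
exponential of (\ref{eq:master}) is a product of at most $d$ factors
(\ref{eq:Phi}). We make their number exactly $d$ by inserting
$\int d^2\bkappa\,\Phi=1$. The depth integral of a diagonal insertion gives
the thickness of its slice. Substituting (\ref{eq:Phi}) and (\ref{eq:vq})
into the master formula, we obtain for given $\ell$, $h$ and $G$
\begin{align}
\frac{d\sigma_A^{(\ell,h,G)}}{d^2\bb\,\prod_{i=1}^m dz_i\,d^2\bp_i}
={}&\frac{\lambda^\ell N^{2-h-2G}}{N_a}
\sum_{j+2j'\le m-1+2G}\Big(\frac{\xi T}{2}\Big)^{j+j'}
\int\limits_{0<\beta_1<\dots<\beta_j<1}\!\!d\beta_1\cdots d\beta_j\nonumber\\
&\times\int\prod_{s=1}^{j+j'}d^2\bq_s\,f(\bq_s)\,
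\prod_{i=0}^{j}\ \prod_{\mu=1}^{\ell+m+1-h}
d^2\bkappa_{i\mu}\,\Phi(\beta_{i+1}-\beta_i,\bkappa_{i\mu})\nonumber\\
&\times H^{(\ell,h,G)}_{jj'}\big(\{z,\bp\};\{\bq\},\{\bkappa\};\{\beta\}\big).
\label{eq:main}
\end{align}
Here $N_a$ is the number of color states of the beam parton, and $z_i$ are
the observed fractions of its lightcone momentum.

The kernels $H$ depend neither on the target nor on $N$. They are
polynomials of degree $j'$ in the $\beta_i$. They are the vacuum graphs
${\cal K}$, summed over histories, with transverse momenta injected at $t=0$.
Each pair of slice $i$ injects $\bkappa_{i\mu}$ into its quark strand and
$-\bkappa_{i\mu}$ into its antiquark strand, and each $\bq_s$ is injected
according to (\ref{eq:vq}).

Equation (\ref{eq:main}) is the all-order nonlinear
$k_\perp$-factorization. Higher orders in $\alpha_S$ raise the number of
collective gluon densities per slice. They do not raise the bound on the
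number of slices or on the number of explicit free-nucleon densities.

\section{Application to single-jet and dijet spectra}
\label{Sec:6}

\subsection{Single jets at large $N_c$}

For $m=1$ and $G=0$, Eq.~(\ref{eq:jrule}) gives $j=j'=0$. Also $G_0=u=0$, so
there are $\ell+2-h$ color loops. By (\ref{eq:rule}) each has a single cup,
at a time $t_\mu$, and a single cap, at a time $t'_\mu$. Hence
\begin{equation}
\langle{\cal C}\rangle_0=\lambda^\ell N^{2-h}\prod_{\mu=1}^{\ell+2-h}
\exp\Big[-\frac12\int_{t_\mu}^{t'_\mu}dt\,n(t)\,
\sigma\big(\bx_\mu(t)-\by_\mu(t)\big)\Big].
\label{eq:planar}
\end{equation}
The transverse momentum dependent Landau--Pomeranchuk--Migdal problem is
thus a single-channel problem for any number of overlapping real and virtual
splittings. The imaginary potential is always a sum of dipole cross
sections.

For a thin nucleus, with $\Phi(\bkappa)=\Phi(1,\bkappa)$,
\begin{equation}
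\frac{d\sigma_A^{(\ell,h,0)}}{d^2\bb\,dz\,d^2\bp}=
\frac{\lambda^\ell N^{2-h}}{N_a}\int\prod_{\mu=1}^{\ell+2-h}
d^2\bkappa_\mu\,\Phi(\bkappa_\mu)\;H^{(\ell,h,0)}_{00}(z,\bp;\{\bkappa\}).
\label{eq:single}
\end{equation}
The spectrum is a polynomial of degree at most $\ell+2-h$ in the collective
glue.

At $\ell=1$ we can compare with Ref.~\cite{NS}. The real emission graph for
$a\to bc$ has three loops, which run between $(a,b)$, $(b,c)$ and $(c,a)$.
Let $S_{ab}$ denote $e^{-T\sigma/2}$ if the loop $(a,b)$ carries color and $1$
if it carries flavor, and similarly for the other two. Let $\br,\br'$ be the
$bc$ separations in the amplitude and its conjugate. The four positions of
the two vertices relative to the target multiply the wave functions
$\Psi(z,\br)\Psi^*(z,\br')$ by
\begin{align}
&S_{ab}(\br-\br')S_{bc}(\br-\br')+S_{ab}(z\br-z\br')S_{ca}(z\br-z\br')
\nonumber\\
&\qquad-\big[S_{ab}(\br-z\br')S_{bc}(\br)S_{ca}(z\br')
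+(\br\leftrightarrow\br')\big].
\end{align}
The Fourier transform is
\begin{align}
\frac{(2\pi)^2d\sigma_A}{d^2\bb\,dz\,d^2\bp}={}&
\int d^2\bkappa\,d^2\bkappa_1\,d^2\bkappa_2\,
\Phi_{ab}(\bkappa)\Phi_{bc}(\bkappa_1)\Phi_{ca}(\bkappa_2)\nonumber\\
&\times\big|\Psi(z,\bp+\bkappa+\bkappa_1)
-\Psi(z,\bp+z\bkappa+z\bkappa_2)\big|^2 ,
\end{align}
where $\Phi$ is replaced by a delta function on a flavor loop. With no flavor
loop this is the cubic $g\to gg$ spectrum of Ref.~\cite{NS} at large $N$.
Taking $(b,c)$, $(c,a)$ or $(a,b)$ as the flavor loop gives its quadratic
spectra for $g\to Q$, $q\to g$ and $q\to q$, respectively. The linear
factorization of the lowest order DIS spectrum is the case $\ell=1$, $h=2$ of
the degree $\ell+2-h$.

\subsection{The $1/N_c^2$ correction to single jets}

For $m=G=1$ the right-hand side of the counting rules equals two. For an
arbitrary thin target, a product of dipoles can then be accompanied only by
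one quadrupole, two quadrupoles or one sextupole. For the nucleus
(\ref{eq:gauss}) one needs at most two color-changing collisions, or one
diagonal insertion. Both lists are complete to all orders in $\alpha_S$.

As an illustration take a graph of order $\alpha_S^2$ in which a quark splits
into $qg$ before a thin nucleus, and the two partons exchange a gluon behind
it. Let $1,2$ label the positions of the quark and the gluon in the
amplitude, and $4,3$ their positions in the conjugate amplitude. Because of
the rescattering all four differ, although only one parton is observed.
Appendix B shows that the color factor is $-g^4N^3{\cal R}/4$, where
\begin{equation}
{\cal R}=D_{12}D_{23}D_{34}-\frac1{N^3}
\Tr\big(U_1U_2^\dagger U_3U_4^\dagger U_2U_3^\dagger\big),\qquad
D_{ik}=\frac1N\Tr\big(U_iU_k^\dagger\big).
\label{eq:R}
\end{equation}
Put $s_{ik}=\frac12T\sigma(\bx_i-\bx_k)$ and
\begin{equation}
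E_1=s_{12}+s_{23}+s_{34},\qquad E_2=s_{14}+2s_{23},\qquad
E_3=s_{13}+s_{23}+s_{24}.
\end{equation}
Up to terms of order $N^{-4}$,
\begin{align}
\langle{\cal R}\rangle={}&e^{-E_1}\Big[1-\frac{1+E_1-s_{14}}{N^2}\Big]
+\frac{(E_3-E_1)(E_3-E_2)}{N^2}\nonumber\\
&\times\int_0^1d\beta_2\int_0^{\beta_2}d\beta_1\,
e^{-\beta_1E_1-(\beta_2-\beta_1)E_2}
\big[e^{-(1-\beta_2)E_1}+e^{-(1-\beta_2)E_3}\big].
\label{eq:Rav}
\end{align}
The planar term is cubic in the collective glue, in accord with
$\ell+2-h=3$. The correction involves the three slices which
Eq.~(\ref{eq:main}) allows.

\subsection{Dijets}

For $m=2$ and $G=0$ the right-hand side of the counting rules equals one. To
all orders in $\alpha_S$, each term of a planar dijet spectrum off a thin
target contains at most one quadrupole, all other traces being dipoles. In a
nucleus of any length there is at most one color-changing collision. The
single depth integral of the lowest order dijet formulas \cite{NSZZ,BDIM}
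therefore suffices at every order. An $m$-point energy correlator is a
weighted sum of spectra of at most $m$ partons, and obeys the bounds for $m$
observed partons.

\section{Saturation of the counting rule}
\label{Sec:7}

One might suspect that the terms with the longest traces cancel in the sum
over graphs. We now show that equality in (\ref{eq:thinrule}) occurs with a
nonzero coefficient for every $m$ and $G$.

Take a quark beam and a thin target, and observe the quark and $m-1$ gluons
at comparable rapidities. At lowest order, consider the term in which all $m$
partons cross the target in both amplitudes, with the same color ordering.
It is the product of two color-ordered tree wave functions and an operator
${\cal W}_0$, which consists of one dipole and $m-1$ quadrupoles
\cite{DMSX}. This settles $G=0$.

Higher orders contain powers of $Y=\log(k_a^+/k^+_{\min})$. We use the known
result \cite{KT,KLW} that the leading powers $(\alpha_SY)^s$ follow from
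applying the Balitsky--JIMWLK equation \cite{JIMWLK} to the lowest order
operators. To state the part of that equation which we need, describe a
product of traces by two pairings. Its {\it initial} pairs $(\bx,\by)$ are
the adjacent factors $U(\bx)U^\dagger(\by)$, and its {\it final} pairs are the
adjacent factors $U^\dagger(\by)U(\bx)$. Wilson lines at a new point $\bw$
arise in one way only. An initial pair $(\bx,\by)$ is replaced by
$(\bx,\bw),(\bw,\by)$, and a final pair $(\bx',\by')$ by
$(\bx',\bw),(\bw,\by')$. The weight of this step is
\begin{equation}
\frac{\alpha_S}{2\pi^2}\,\bJ(\bw;\bx,\by)\cdot\bJ(\bw;\bx',\by')\,d^2\bw\,dY,
\qquad \bJ(\bw;\bx,\by)=\bK(\bw-\bx)-\bK(\bw-\by),
\label{eq:step}
\end{equation}
with $\bK(\br)=\br/\br^2$.

Put the quark of the amplitude at the origin, with Wilson line $U_0$, and add
$2G$ points $\bw_1,\dots,\bw_{2G}$. Select the term in which the initial pair
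of this quark is subdivided in the order $0,1,2,3,4,\dots$ and its final pair
in the order $0,2,1,4,3,\dots$. In ${\cal W}_0$ this replaces $U_0$ by $X_G$,
where
\begin{equation}
X_0=U_0,\qquad
X_i=U_{2i-1}U_{2i}^\dagger\,X_{i-1}\,U_{2i-1}^\dagger U_{2i}.
\end{equation}
The number of traces is unchanged. The factor $\alpha_S^{2G}$ therefore makes
the term of relative order $N^{-2G}$ at fixed $\lambda$. One trace has gained
$4G$ Wilson lines, so that $\sum(k_\mu-1)=m-1+2G$.

At pairwise distinct points, different products of traces are linearly
independent for large enough $N$. The selected operator fixes both pairings.
It also identifies the added points, which are those on the final chain of
the quark, and hence it identifies ${\cal W}_0$. Its coefficient is thus a sum
over the $(2G)!$ orders in which the points can be added.

To see that the sum is nonzero, take
$|\bw_1|\sim|\bw_2|\ll|\bw_3|\sim|\bw_4|\ll\cdots$, with all these distances
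much smaller than those to the original partons. In the current $\bJ$ of a
gluon, a neighbor at a smaller scale can be moved to the origin, and a
neighbor at a larger scale drops out. The sum becomes $(2G)!/2^G$ times
$\prod_{i=1}^G\omega(\bw_{2i-1},\bw_{2i})$, where
\begin{equation}
\omega(\bw_1,\bw_2)=\frac{\bK(\bw_2-\bw_1)\cdot
[\bK(\bw_2)-\bK(\bw_2-\bw_1)]}{\bw_1^2}+(1\leftrightarrow2).
\end{equation}
For $\bw_2\to\bw_1$ this behaves as $-2/[\bw_1^2(\bw_2-\bw_1)^2]$, so it does
not vanish identically. This completes statement (ii).

For $m=1$ one may instead subdivide the initial and the final pairs in the
same order. Every weight (\ref{eq:step}) is then a square, and nothing can
cancel. After $\ell$ steps one has $\ell+1$ dipoles for a quark beam and
$\ell+2$ for a gluon beam. The number of dipole factors in
Eq.~(\ref{eq:single}) is thus attained, for $h=1$ and $h=0$ respectively, at
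every order.

\section{Discussion of the results}
\label{Sec:8}

The nonlinear $k_\perp$-factorization of Ref.~\cite{NS} extends to the whole
double expansion in $\alpha_S$ and $1/N_c^2$. The reason is that each new
power of $\alpha_S$ adds one cap, and must also add one loop if the graph is
to keep its order in $1/N_c$. The surplus of caps over loops is then fixed by
$m$ and $G$. Every color-changing collision, and every pair of Wilson lines
in a trace beyond the first, uses up one unit of $m-1+2G$.

The closest earlier work is Ref.~\cite{DMSX}. The statement that planar
single-particle spectra off a thin target contain only dipoles belongs to its
authors. Their argument adds one gluon at one new coordinate at each order.
The case $m=1$, $G_0=0$ of (\ref{eq:thinrule}) gives a proof which also
covers explicitly the recoil, the rescattering behind the target and the
instantaneous vertices. For several observed particles their theorem
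restricts the type of the planar traces, whereas (\ref{eq:thinrule})
restricts how many of them can exceed a dipole. They also noted that dipoles
do not suffice beyond large $N_c$, as the sextupole of Ref.~\cite{CXY} shows.
Statement (ii) bounds what else is needed at each order. The equivalence of
momentum broadening and dipole evolution through next-to-leading logarithms
\cite{KT,MM} identifies certain kernels, and is complementary to our result.

For an extended medium, the single-jet spectrum from one splitting is due to
Zakharov \cite{Zakharov}. Arnold and Iqbal \cite{ArnoldIqbal} used nearest
neighbor potentials for two overlapping splittings at large $N_c$. Arnold and
Elgedawy \cite{ArnoldElgedawy} found that the $1/N_c^2$ correction to those
momentum-integrated rates involves at most two color transitions.
Equations (\ref{eq:planar}) and (\ref{eq:jrule}) establish the same structure
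for momentum-differential single-jet spectra with any number of splittings.
Recent calculations \cite{Recent} refine the treatment of one splitting and
of radiation from an antenna formed in the medium. For a given Wilson line
operator, the $1/N_c$ expansion in color transitions was developed in
Refs.~\cite{Shi,FH,IT}. There the number of transitions grows with the
operator. What we add is a bound which holds uniformly over all the operators
that perturbation theory generates for a given observable.

The tools are standard. In particular, the planar case of the corner count
with one source and one sink is the known property that each face of a
bipolar oriented planar graph is bounded by two directed paths
\cite{Bipolar}.

We close with the limits of the results. We have not evaluated the higher
order kernels, nor proved that their collinear and rapidity divergences
factorize. The logarithms of small-$x$ evolution reside in the kernels, with
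the Gaussian nucleus as the initial condition. The factorization
(\ref{eq:main}) needs this Gaussian nucleus, while the rules
(\ref{eq:partons}), (\ref{eq:rule}) and (\ref{eq:thinrule}) do not. Our bound
on the remainder of the $1/N_c$ expansion is not uniform in $\ell$ or in the
opacity, so it is not an error estimate at $N_c=3$. Finally, jets of finite
radius, rapidity gap vetoes and color singlet projections of parton pairs
are not spectra of a fixed number of color-summed partons, and the bounds for
$m=1$ do not apply to them.

\section*{Appendix A: The color evolution operator}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let the strands have positions $\br_p$ and color generators $T_p$. By
(\ref{eq:gauss}), their Wilson lines over an interval $dt$ average to
\begin{equation}
1-\frac{n\,dt}{4C_F}\sum_{p,q}\big[\sigma_0-\sigma(\br_p-\br_q)\big]\,
T_p\cdot T_q .
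\end{equation}
Different intervals are averaged independently. On a color singlet
$\sum_pT_p=0$, so $\sigma_0$ drops out and
\begin{equation}
{\cal M}=\frac{n}{2C_F}\sum_{p<q}\sigma(\br_p-\br_q)\,T_p\cdot T_q .
\end{equation}
On a pairing, $T_{\by_\mu}=-T_{\bx_\mu}$. The two members of one pair have
$T_{\bx_\mu}\cdot T_{\by_\mu}=-C_F$, which gives $-n\Sigma_\pi/2$. The four
terms which connect the pairs $\mu$ and $\nu$ combine into
$v_{\mu\nu}\,T_{\bx_\mu}\cdot T_{\bx_\nu}$. The Fierz identity gives
\begin{equation}
T_{\bx_\mu}\cdot T_{\bx_\nu}|\pi\rangle=
\frac12|\pi_{\mu\nu}\rangle-\frac1{2N}|\pi\rangle .
\end{equation}
Since $1/(2C_F)=\xi/N$, Eq.~(\ref{eq:M}) follows.

\section*{Appendix B: Quark--gluon rescattering behind the nucleus}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Behind the target, the $qg$ amplitude with gluon color $b$ is
$M^b=Z\,t^bU_2$, where $Z=U_1U_2^\dagger$. The other amplitude is
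$M'^b=U_4U_3^\dagger t^bU_3$. The exchanged gluon acts as
\begin{equation}
(T_q\cdot T_g\,M)^b=t^cZ\,[t^b,t^c]\,U_2
=\frac12\Tr(Zt^b)\,U_2-\frac12(\Tr Z)\,t^bU_2 .
\end{equation}
Contract this with $M'^{b\dagger}$ and use the Fierz identity again. The
$1/N$ terms cancel and leave $-N^3{\cal R}/4$, with ${\cal R}$ of
Eq.~(\ref{eq:R}).

The quark strands are at $1,2,3$ and the antiquark strands at $2,3,4$. Define
\begin{equation}
\pi_1=(12)(23)(34),\qquad \pi_2=(14)(23)(32),\qquad \pi_3=(13)(24)(32).
\end{equation}
For these pairings $\frac12T\Sigma_{\pi_i}=E_i$. The state enters the nucleus
as $|\pi_1\rangle$ and leaves it as $\sum_\pi c_\pi|\pi\rangle$. The quantity
$N^3\langle{\cal R}\rangle$ is the overlap of the outgoing state with
$\langle\pi_1|-\langle\pi_3|$. This overlap is $N^3-N$ for $\pi_1$, $N-N^3$
for $\pi_3$, and zero for the other four pairings. Hence
\begin{equation}
\langle{\cal R}\rangle=(1-N^{-2})\,(c_{\pi_1}-c_{\pi_3}).
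\label{eq:Rc}
\end{equation}

The three unnamed pairings contain a pair of zero size. Such a pair has
$v=0$ with every other pair, so these pairings never return to $\pi_1$,
$\pi_2$ or $\pi_3$. The transitions we need have
\begin{equation}
\tfrac12Tv_{1\to2}=E_3-E_2,\qquad \tfrac12Tv_{2\to1}=E_3-E_1,\qquad
\tfrac12Tv_{2\to3}=E_1-E_3 .
\end{equation}
For $\pi_1$ the diagonal insertions add up to
$\frac12T\sum_{\mu<\nu}v_{\mu\nu}=E_1-s_{14}$. Through order $N^{-2}$,
$c_{\pi_1}$ consists of $e^{-E_1}$, one diagonal insertion and the history
$1\to2\to1$. The coefficient $c_{\pi_3}$ consists of the history $1\to2\to3$.
Inserting them into (\ref{eq:Rc}) gives Eq.~(\ref{eq:Rav}).

As a check, set $\bx_3=\bx_4$. Then $E_3=E_2$ and the double integral drops
out. What remains is the expansion of
$(1-N^{-2})\exp[-\xi(s_{12}+s_{23})+s_{13}/(N^2-1)]$, which is the known
single-channel result for a $q\bar qg$ system \cite{NS}.

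\begin{thebibliography}{99}

\bibitem{NSZZ} N.N. Nikolaev, W. Sch\"afer, B.G. Zakharov and V.R. Zoller,
J. Exp. Theor. Phys. {\bf 97}, 441 (2003).

\bibitem{NS} N.N. Nikolaev and W. Sch\"afer, Phys. Rev. D {\bf 71}, 014023
(2005), hep-ph/0411365.

\bibitem{CXY} G.A. Chirilli, B.-W. Xiao and F. Yuan, Phys. Rev. D {\bf 86},
054005 (2012), arXiv:1203.6139.

\bibitem{BJ} F. Bergabo and J. Jalilian-Marian, arXiv:2210.03208.

\bibitem{DMSX} F. Dominguez, C. Marquet, A.M. Stasto and B.-W. Xiao,
Phys. Rev. D {\bf 87}, 034007 (2013), arXiv:1210.1141. Single-particle
spectra are discussed in Sec.~III\,B.

\bibitem{Zakharov} B.G. Zakharov, JETP Lett. {\bf 63}, 952 (1996);
{\bf 70}, 176 (1999).

\bibitem{BDIM} J.-P. Blaizot, F. Dominguez, E. Iancu and Y. Mehtar-Tani,
arXiv:1209.4585; L. Apolin\'ario, N. Armesto, J.G. Milhano and C.A. Salgado,
arXiv:1404.7079.

\bibitem{ArnoldIqbal} P. Arnold and S. Iqbal, JHEP {\bf 04}, 070 (2015).

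\bibitem{ArnoldElgedawy} P. Arnold and O. Elgedawy, arXiv:2202.04662.

\bibitem{Recent} C. Andres and F. Dominguez, arXiv:2603.27846;
M. Leit\~ao, J.G. Milhano and A. Soto-Ontoso, arXiv:2606.26039;
F. Dom\'inguez, P. Guerrero-Rodr\'iguez and C.A. Salgado, arXiv:2607.22502.

\bibitem{Shi} Y. Shi, C. Zhang and E. Wang, arXiv:1704.00266.

\bibitem{FH} K. Fukushima and Y. Hidaka, arXiv:1708.03051.

\bibitem{IT} J.H. Isaksen and K. Tywoniuk, arXiv:2107.02542. For six-line
correlators of the type (\ref{eq:R}) at finite $N_c$ see also T. Lappi,
H. M\"antysaari and A. Ramnath, arXiv:2007.00751.

\bibitem{LF} J.D. Bjorken, J.B. Kogut and D.E. Soper, Phys. Rev. D {\bf 3},
1382 (1971); S.J. Brodsky, H.-C. Pauli and S.S. Pinsky, Phys. Rept.
{\bf 301}, 299 (1998).

\bibitem{Weinberg} See, e.g., S. Weinberg, Phys. Rev. D {\bf 72}, 043514
(2005).

\bibitem{tHooft} G. 't Hooft, Nucl. Phys. B {\bf 72}, 461 (1974).

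\bibitem{KW} A. Kovner and U.A. Wiedemann, Phys. Rev. D {\bf 64}, 114002
(2001).

\bibitem{KT} Yu.V. Kovchegov and K. Tuchin, Phys. Rev. D {\bf 65}, 074026
(2002).

\bibitem{KLW} A. Kovner, M. Lublinsky and H. Weigert, Phys. Rev. D {\bf 74},
114023 (2006).

\bibitem{JIMWLK} I. Balitsky, Nucl. Phys. B {\bf 463}, 99 (1996);
J. Jalilian-Marian, A. Kovner, A. Leonidov and H. Weigert, Phys. Rev. D
{\bf 59}, 014014 (1998); E. Iancu, A. Leonidov and L. McLerran, Nucl. Phys. A
{\bf 692}, 583 (2001); H. Weigert, Nucl. Phys. A {\bf 703}, 823 (2002).

\bibitem{MM} A.H. Mueller and S. Munier, arXiv:1206.1333.

\bibitem{Bipolar} R. Tamassia and I.G. Tollis, Discrete Comput. Geom.
{\bf 1}, 321 (1986); P. Rosenstiehl and R.E. Tarjan, Discrete Comput. Geom.
{\bf 1}, 343 (1986).

\end{thebibliography}

\end{document}
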